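\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{example}[lem]{Example}

\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Hw}{\widetilde{\mathbf{H}}}
\newcommand{\NCL}{NC\Lambda}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\begin{document}

\title{Non-commutative Macdonald Functions and Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Bergeron--Zabrocki characterization of the non-commutative
Macdonald functions by counting the linear factors of a polynomial.
The proof shows that one of the three defining conditions is redundant.
\end{abstract}

\maketitle

\section{Introduction}

It was shown by Bergeron and Zabrocki \cite{BZ} that the non-commutative
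symmetric functions contain families $\bH_\alpha^t$ and $\bH_\alpha^{qt}$,
indexed by compositions, which behave much like the Hall--Littlewood and
Macdonald symmetric functions. Their Theorem 19 (we use the numbering of
the 2001 preprint) says that a suitable multiple $\bP_\alpha^{qt}$ of
$\bH_\alpha^{qt}$ is characterized by three conditions: triangularity with
respect to the $\bH_\beta^t$, a symmetry exchanging $q$ and $t$, and
orthogonality. They obtain existence from sign-reversing involutions.
They obtain uniqueness from a double induction on pairs of compositions,
which uses all three conditions to solve for the coefficients one at a
time.

In this note a non-commutative symmetric function of degree $n$ is written
as an ordinary polynomial of degree $n-1$. The characterization
(Theorem \ref{main}) then comes from the following observations.

\vskip .1in
\noindent
1. Triangularity forces $\bP_\alpha^{qt}$ to be divisible by one linear
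form for each descent of $\alpha$.

\vskip .1in
\noindent
2. The symmetry is an automorphism of the polynomial ring, so it supplies
one more linear factor for each non-descent of $\alpha$.

\vskip .1in
\noindent
3. This makes $n-1$ factors, which determine $\bP_\alpha^{qt}$ up to a
scalar. The remaining assertions are read off from the product.

\vskip .1in
The uniqueness proof needs no induction and no scalar product. In
particular, orthogonality follows from the other two conditions.

The factorized form of these functions is not new. Tensor products of
$2\times2$ matrices appear already in \cite{BZ}. The closest earlier work
is that of Lascoux, Novelli and Thibon \cite{LNT}, continued in \cite{NTT},
who write such functions as products in a Grassmann algebra and deduce
their duality and multiplication rules. Lemma \ref{det} and equation
(\ref{star}) below are their formulas in different notation. The idea of
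fixing a basis by two opposite triangularities is familiar from Haiman's
description of the Macdonald polynomials \cite[Proposition 2.6]{H}.
Non-commutative analogs of those triangularities, relative to the
specializations $q=1$ and $t=1$, are noted in \cite{HLT,LNT}. What we add
is the divisibility argument. It is made possible by using two commuting
variables for each position in place of one Grassmann variable, so that the
ring has unique factorization and the symmetry respects its product. We
know of no earlier proof of the uniqueness statement other than the one in
\cite{BZ}.

For completeness we also prove the other theorem of \cite{BZ}, the
factorization at roots of unity (Theorem \ref{roots}), and the formula for
the operator $\nabla$ on ribbons (Proposition \ref{nabla}). Each takes a
few lines, and here we only streamline ideas from \cite{LNT} and \cite{BZ}.
Neither is needed for Theorem \ref{main}. Only definitions are taken from
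\cite{BZ}.

\section{Notation for compositions, NC-symmetric functions and polynomials}

\subsection{Compositions}

Fix $n\geq1$. A composition $\alpha\models n$ with $\ell(\alpha)$ parts is
determined by its descent set
\[
D(\alpha)=\{\alpha_1+\cdots+\alpha_j: 1\leq j<\ell(\alpha)\}
\subseteq\{1,\ldots,n-1\}.
\]
We write $\beta\leq\alpha$ when $D(\beta)\supseteq D(\alpha)$. The
compositions $\alpha^c$, $\rev{\alpha}$ and $\alpha'$ are given by
\begin{gather*}
D(\alpha^c)=\{1,\ldots,n-1\}\setminus D(\alpha),\qquad
D(\rev{\alpha})=\{n-i:i\in D(\alpha)\},\\
D(\alpha')=\{n-i:i\in D(\alpha^c)\}.
\end{gather*}
Note that $|D(\alpha^c)|=n-\ell(\alpha)$. Let $n(\alpha)$ be the sum of the
elements of $D(\alpha)$, and let $c(\alpha,\beta)$ be the sum of the
elements of $D(\alpha)\cap D(\beta)$.

For compositions of any sizes, $\alpha\cdot\beta$ is the concatenation, and
$\alpha|\beta$ is obtained from it by merging the last part of $\alpha$
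with the first part of $\beta$.

\subsection{Non-commutative symmetric functions}

Our reference is \cite{GKLLRT}. Let $K=\mathbb{C}(q,t)$, and let $\NCL$ be
the free associative $K$-algebra on $\bh_1,\bh_2,\ldots$, where $\bh_k$ has
degree $k$. We denote its product by $\star$. The component $\NCL^n$ of
degree $n$ has as a basis the ribbon Schur functions $\bs_\alpha$ for
$\alpha\models n$, and these satisfy
$\bs_\alpha\star\bs_\beta=\bs_{\alpha\cdot\beta}+\bs_{\alpha|\beta}$.

Following \cite{BZ}, define a linear involution and a bilinear form on
$\NCL^n$ by
\[
\omega'\bs_\alpha=\bs_{\alpha'},\qquad
\left<\bs_\alpha,\bs_\beta\right>
=(-1)^{n+\ell(\alpha)}\delta_{\alpha\beta^c}.
\]
If $f^{qt}\in\NCL^n$, then $f^{tq}$ is the result of exchanging $q$ and $t$
in its ribbon coefficients.

\subsection{Polynomials}

We regard $\NCL^n$ as a subspace of the commutative polynomial ring
$R=K[x_1,y_1,\ldots,x_{n-1},y_{n-1}]$ by setting
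\[
\bs_\alpha=\prod_{i\in D(\alpha)}x_i\prod_{i\in D(\alpha^c)}y_i .
\]
Juxtaposition always denotes the product of $R$. Every element of $\NCL^n$
is now a homogeneous polynomial of degree $n-1$, and for $a_i,b_i\in K$ we
have
\begin{equation}\label{expand}
\prod_{i=1}^{n-1}(a_ix_i+b_iy_i)=\sum_{\beta\models n}
\Bigl(\prod_{i\in D(\beta)}a_i\prod_{i\in D(\beta^c)}b_i\Bigr)\bs_\beta .
\end{equation}

Let $\sigma$ be the $\mathbb{C}$-algebra automorphism of $R$ given by
$q\leftrightarrow t$ and $x_i\leftrightarrow y_{n-i}$. It sends
$\bs_\alpha$ to $\bs_{\alpha'}$, and therefore
\begin{equation}\label{sigma}
\sigma(f^{qt})=\omega'f^{tq}\qquad\text{for } f^{qt}\in\NCL^n .
\end{equation}

\begin{lem}\label{det}
For $a_i,b_i,u_i,v_i\in K$,
\[
\Bigl<\prod_{i=1}^{n-1}(a_ix_i+b_iy_i),\
\prod_{i=1}^{n-1}(u_ix_i+v_iy_i)\Bigr>
=\prod_{i=1}^{n-1}(a_iv_i-b_iu_i).
\]
\end{lem}

\begin{proof}
By (\ref{expand}) and $|D(\beta^c)|=n-\ell(\beta)$, both sides equal
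\[
\sum_{\beta\models n}\ \prod_{i\in D(\beta)}a_iv_i
\prod_{i\in D(\beta^c)}(-b_iu_i). \qedhere
\]
\end{proof}

\section{The $q$-analog basis}

The non-commutative Hall--Littlewood functions of \cite{BZ} are
$\bH_\alpha^t=\sum_{\beta\geq\alpha}t^{c(\alpha,\beta^c)}\bs_\beta$. They
are unitriangular in the ribbons, so they form a basis of $\NCL^n$. By
(\ref{expand}),
\begin{equation}\label{HL}
\bH_\alpha^t=\prod_{i\in D(\alpha)}L_i\prod_{i\in D(\alpha^c)}y_i,
\qquad\text{where } L_i=x_i+t^iy_i .
\end{equation}
This formula is all that the next section requires. It also explains the
behavior at roots of unity \cite[Theorem 13]{BZ}.

\begin{thm}\label{roots}
Suppose that $\zeta^r=1$ and that
$\alpha=\alpha^{(1)}\cdot\alpha^{(2)}\cdots\alpha^{(k)}$, where $r$ divides
the size of $\alpha^{(j)}$ for every $j<k$. Then
\[
\bH_\alpha^\zeta=\bH_{\alpha^{(1)}}^\zeta\star\cdots\star
\bH_{\alpha^{(k)}}^\zeta .
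\]
\end{thm}

\begin{proof}
Let $f$ and $g$ be homogeneous elements of $\NCL$ of positive degree, with
$f\in\NCL^m$. The product rule for ribbons reads
\begin{equation}\label{star}
f\star g=f\,(x_m+y_m)\,g^{+},
\end{equation}
where $g^+$ is $g$ with each $x_j,y_j$ replaced by $x_{m+j},y_{m+j}$. Take
$f=\bH_\beta^\zeta$ and $g=\bH_\gamma^\zeta$, with $r$ dividing $m$. The
descents of $\beta\cdot\gamma$ are those of $\beta$, the number $m$, and
the numbers $m+j$ for $j\in D(\gamma)$. Since $\zeta^m=1$ and
$\zeta^{m+j}=\zeta^j$, the right side of (\ref{star}) agrees factor by
factor with the expression (\ref{HL}) for $\bH_{\beta\cdot\gamma}^\zeta$.
Apply this $k-1$ times.
\end{proof}

\section{The $q,t$-analog basis and its characterization}

The non-commutative Macdonald functions of \cite{BZ} are
\[
\bH_\alpha^{qt}=\sum_{\beta\models n}
t^{c(\alpha,\beta^c)}q^{c(\alpha',\rev{\beta})}\bs_\beta .
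\]
The exponent of $q$ is the sum of $n-i$ over $i\in D(\alpha^c)\cap
D(\beta)$. Hence (\ref{expand}) gives
\begin{equation}\label{Mac}
\bH_\alpha^{qt}=\prod_{i\in D(\alpha)}L_i\prod_{i\in D(\alpha^c)}M_i,
\qquad\text{where } M_i=y_i+q^{n-i}x_i .
\end{equation}
Put $d_i=1-q^{n-i}t^i$. Directly from the definitions,
\begin{equation}\label{swap}
\sigma(L_{n-i})=M_i,\qquad \sigma(M_{n-i})=L_i,\qquad
\sigma(d_{n-i})=d_i .
\end{equation}

Consider the following conditions on a family
$\{\bP_\alpha^{qt}\}_{\alpha\models n}$ in $\NCL^n$.

\vskip .1in
\noindent
1. (Triangularity) $\bP_\alpha^{qt}=\bH_\alpha^t+\sum_{\beta<\alpha}
c_{\alpha\beta}\bH_\beta^t$ with $c_{\alpha\beta}\in K$.

\vskip .1in
\noindent
2. (Symmetry) $\omega'\bP_\alpha^{qt}=a_\alpha\bP_{\alpha'}^{tq}$ with
$a_\alpha\in K$.

\vskip .1in
\noindent
3. (Orthogonality) $\left<\bP_\alpha^{qt},\bP_\beta^{qt}\right>=0$ unless
$\beta=\alpha^c$.

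\vskip .1in
\noindent
By (\ref{sigma}), applying $\omega'$ to condition 2 puts it in the
equivalent form
\begin{equation}\label{sym}
\bP_\alpha^{qt}=a_\alpha\,\sigma(\bP_{\alpha'}^{qt}).
\end{equation}

\begin{thm}\label{main}
The family
\[
\bP_\alpha^{qt}=\bH_\alpha^{qt}\Big/\prod_{i\in D(\alpha^c)}(1-q^{n-i}t^i)
\]
satisfies conditions 1, 2 and 3, with
\[
c_{\alpha\beta}=\prod_{i\in D(\alpha^c)\cap D(\beta)}
\frac{q^{n-i}}{1-q^{n-i}t^i},\qquad
a_\alpha=\frac{\prod_{i\in D(\alpha)}(1-q^{n-i}t^i)}
{\prod_{i\in D(\alpha^c)}(1-q^{n-i}t^i)} .
\]
No other family satisfies conditions 1 and 2.
\end{thm}

\begin{proof}
\emph{Existence.} Since $M_i=d_iy_i+q^{n-i}L_i$, equation (\ref{Mac}) gives
\[
\bP_\alpha^{qt}=\prod_{i\in D(\alpha)}L_i\prod_{i\in D(\alpha^c)}
\Bigl(y_i+\frac{q^{n-i}}{d_i}L_i\Bigr).
\]
Multiplying out and using (\ref{HL}) yields condition 1 with the stated
$c_{\alpha\beta}$. By (\ref{swap}),
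\[
\sigma(\bP_{\alpha'}^{qt})
=\sigma\Bigl(\prod_{i\in D(\alpha^c)}L_{n-i}
\prod_{i\in D(\alpha)}\frac{M_{n-i}}{d_{n-i}}\Bigr)
=\bH_\alpha^{qt}\Big/\prod_{i\in D(\alpha)}d_i ,
\]
which yields (\ref{sym}) with the stated $a_\alpha$. If
$\beta\neq\alpha^c$, then some $i$ is a descent of both $\alpha$ and
$\beta$ or of neither. The $i^{th}$ factors of $\bH_\alpha^{qt}$ and
$\bH_\beta^{qt}$ are then equal, so Lemma \ref{det} yields condition 3.

\emph{Uniqueness.} Let $\{\bQ_\alpha\}$ be any family satisfying conditions
1 and 2. If $i\in D(\alpha)$, then $L_i$ divides $\bH_\beta^t$ for every
$\beta\leq\alpha$, so $L_i$ divides $\bQ_\alpha$. If $i\in D(\alpha^c)$,
then $n-i\in D(\alpha')$, so $L_{n-i}$ divides $\bQ_{\alpha'}$ for the same
reason. Hence $M_i=\sigma(L_{n-i})$ divides
$a_\alpha\sigma(\bQ_{\alpha'})=\bQ_\alpha$.

Thus $\bQ_\alpha$ is divisible by each of the $n-1$ linear forms in
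(\ref{Mac}). No two of these are proportional, and $\bQ_\alpha$ has degree
$n-1$, so it is a scalar multiple of their product, and hence of
$\bP_\alpha^{qt}$. The scalar is $1$, because $\bH_\alpha^t$ has
coefficient $1$ in both.
\end{proof}

\begin{example}
Let $\alpha=(1,2)$, so that $\alpha'=\alpha$. Triangularity provides the
factor $x_1+ty_1$, and the symmetry turns it into $y_2+qx_2$. Therefore
$\bP_{12}^{qt}$ is a multiple of
\[
(x_1+ty_1)(y_2+qx_2)=t\,\bs_3+\bs_{12}+qt\,\bs_{21}+q\,\bs_{111}.
\]
\end{example}

For $n\geq2$, neither of the first two conditions can be omitted. The
$\bH_\alpha^t$ satisfy conditions 1 and 3, the $\bs_\alpha$ satisfy
conditions 2 and 3, and $\bH_{(n)}^t=\bs_{(n)}\neq\bP_{(n)}^{qt}$.

Lemma \ref{det} also evaluates the nonzero scalar products. For the pair
$\bH_\alpha^{qt},\bH_{\alpha^c}^{qt}$, position $i$ contributes $d_i$ if it
is a descent of $\alpha$ and $-d_i$ otherwise. We recover
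\cite[Proposition 17]{BZ}:
\[
\left<\bH_\alpha^{qt},\bH_\beta^{qt}\right>
=(-1)^{n+\ell(\alpha)}\delta_{\alpha\beta^c}
\prod_{i=1}^{n-1}(1-q^{n-i}t^i).
\]

We finish with the operator $\nabla$. By (\ref{Mac}), the modified
functions $\Hw_\alpha^{qt}=t^{n(\alpha)}\bH_\alpha^{q\frac1t}$ are
\[
\Hw_\alpha^{qt}=\prod_{i\in D(\alpha)}(y_i+t^ix_i)
\prod_{i\in D(\alpha^c)}(y_i+q^{n-i}x_i).
\]
They form a basis of $\NCL^n$, since for each $i$ the two possible factors
span $Kx_i+Ky_i$. The linear operator $\nabla$ is defined by
$\nabla\Hw_\alpha^{qt}=q^{n(\alpha')}t^{n(\alpha)}\Hw_\alpha^{qt}$. The
following is \cite[Proposition 21]{BZ}, and the substitution in the proof
is the $2\times2$ matrix found there.

\begin{prop}\label{nabla}
For $\alpha\models n$,
\[
\nabla\bs_\alpha=(-1)^{n+\ell(\alpha)}q^{n(\alpha')}t^{n(\alpha^c)}
\sum_{\beta\leq\alpha^c}\ \prod_{i\in D(\alpha)\cap D(\beta)}
(t^i+q^{n-i})\,\bs_\beta .
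\]
\end{prop}

\begin{proof}
The $K$-linear substitution
\[
x_i\mapsto y_i+(t^i+q^{n-i})x_i,\qquad y_i\mapsto-t^iq^{n-i}x_i
\]
multiplies $y_i+ux_i$ by $u$, both for $u=t^i$ and for $u=q^{n-i}$. It
therefore multiplies $\Hw_\alpha^{qt}$ by $q^{n(\alpha')}t^{n(\alpha)}$,
and so it agrees with $\nabla$ on $\NCL^n$. Make this substitution in the
monomial $\bs_\alpha$ and apply (\ref{expand}).
\end{proof}

\section{Appendix: Transition matrices between $\bP_\alpha^{qt}$ and
$\bH_\beta^t$}

Row $\alpha$ lists the coefficients of $\bP_\alpha^{qt}$, and the columns
are in the same order as the rows.
\[
\left[\begin{array}{l|cc}
2&1&\frac{q}{1-qt}\\
\noalign{\medskip}
11&0&1
\end{array}\right]
\qquad
\left[\begin{array}{l|cccc}
3&1&\frac{q^2}{1-q^2t}&\frac{q}{1-qt^2}&\frac{q^3}{(1-q^2t)(1-qt^2)}\\
\noalign{\medskip}
12&0&1&0&\frac{q}{1-qt^2}\\
\noalign{\medskip}
21&0&0&1&\frac{q^2}{1-q^2t}\\
\noalign{\medskip}
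111&0&0&0&1
\end{array}\right]
\]

\begin{thebibliography}{9}

\bibitem{BZ} N.~Bergeron and M.~Zabrocki, $q$ and $q,t$-Analogs of
non-commutative symmetric functions, Discrete Math. {\bf 298} (2005),
79--103; preprint (2001), arXiv: {\tt math/0106255}.

\bibitem{GKLLRT} I.~M.~Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc,
V.~S.~Retakh, and J.-Y.~Thibon, Noncommutative symmetric functions,
Adv. Math. {\bf 112} (1995), 218--348.

\bibitem{H} M.~Haiman, Macdonald polynomials and geometry,
MSRI Publications {\bf 38}, Cambridge Univ. Press (1999), 207--254.

\bibitem{HLT} F.~Hivert, A.~Lascoux, and J.-Y.~Thibon, Noncommutative
symmetric functions and quasi-symmetric functions with two and more
parameters, arXiv: {\tt math/0106191}.

\bibitem{LNT} A.~Lascoux, J.-C.~Novelli, and J.-Y.~Thibon, Noncommutative
symmetric functions with matrix parameters, arXiv: {\tt 1110.3209}.

\bibitem{NTT} J.-C.~Novelli, L.~Tevlin, and J.-Y.~Thibon, On some
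noncommutative symmetric functions analogous to Hall--Littlewood and
Macdonald polynomials, arXiv: {\tt 1304.6538}.

\end{thebibliography}
\end{document}
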